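\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\M}{\mathcal M}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Sharp $L^p$-$L^q$ Fourier multiplier theorems]{Sharp $L^p$-$L^q$ Fourier multiplier theorems and uniform restriction estimates on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

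\begin{document}
\begin{abstract}
We sharpen the H\"ormander type $L^p\to L^q$ multiplier theorem of Rana and Ruzhansky on Riemannian symmetric spaces of noncompact type and arbitrary rank, for $1<p\le 2\le q<\infty$ with $p<q$. For all these exponents we determine the optimal rearrangement-invariant condition on the symbol, and we show that the weak $L^r$ hypothesis can be relaxed to a Morrey type condition. In an explicit range of exponents, we obtain a necessary and sufficient condition on the modulus of the symbol. This range is exact in rank one, for three infinite families of rank two, and on every space when $p$ is close to $1$. The main tools are a sharp $L^s$ estimate for spherical functions and a Stein-Tomas type restriction theorem, both uniform up to the walls of the Weyl chamber.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When $p$ and $q$ lie on opposite sides of $2$, the size of a symbol alone can guarantee that the corresponding Fourier multiplier maps $L^p$ to $L^q$. On Euclidean space, H\"ormander \cite{Hor60} showed that it is enough for the symbol to lie in weak $L^r$, where $1/r=1/p-1/q$. His theorem has been carried to many other settings, including unimodular locally compact groups \cite{AR20}. In this article we ask how far the hypothesis can be weakened on a Riemannian symmetric space $\X=G/K$ of noncompact type.

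Let $n$ be the dimension of $\X$ and let $d\mu=|W|^{-1}|c(\lambda)|^{-2}d\lambda$ be the Plancherel measure on $\fa^*$; the remaining notation is explained in Section \ref{sec_prelim}. By a \emph{multiplier} we mean a bounded, measurable, Weyl-invariant function $m$ on $\fa^*$, and $T_m$ is defined by $\widetilde{T_mf}(\lambda,k)=m(\lambda)\widetilde f(\lambda,k)$. No constant below depends on $\|m\|_\infty$, so our estimates extend to unbounded symbols by truncation. Throughout,
\[
1<p\le 2\le q<\infty,\qquad p<q,\qquad \frac1r=\frac1p-\frac1q .
\]
Our starting point is the following result of Rana and Ruzhansky.

\begin{theorem}[{\cite[Theorem 1.2]{RR24}}]\label{thm_RR}
For every multiplier $m$, we have $\|T_m\|_{p\to q}\le C\|m\|_{L^{r,\infty}(\mu)}$.
\end{theorem}

\subsection{Size conditions on noncompact type symmetric spaces}
The hypothesis of Theorem \ref{thm_RR} involves only the decreasing rearrangement $m^*$ of $m$ with respect to $\mu$. We first identify the best hypothesis of this kind. Put $\gamma=1$ if $p<2<q$, and $\gamma=2$ if $p=2$ or $q=2$.

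\begin{theorem}\label{thm_ri}
Let $\X$ be any symmetric space of noncompact type. Then
\begin{equation}\label{eq_ri}
\sup_{m_0^*=m^*}\|T_{m_0}\|_{p\to q}\asymp\Big(\int_0^1m^*(t)^\gamma\,dt\Big)^{1/\gamma}+\sup_{t\ge1}t^{1/r}m^*(t).
\end{equation}
If $m$ is a nonnegative nonincreasing function of $|\lambda|$, then $\|T_m\|_{p\to q}$ itself is comparable to the right-hand side.
\end{theorem}

Since $\gamma<r$, the space $L^{r,\infty}$ is replaced by the strictly larger space $L^\gamma+L^{r,\infty}$. The gain comes from the Kunze-Stein phenomenon, whose use for $L^p\to L^q$ estimates goes back at least to \cite{CGM93}. For spectral multipliers we get a two-sided version of \cite[Theorem 1.3]{RR24}.

\begin{corollary}\label{cor_spec}
Let $\varphi\ge0$ be bounded and nonincreasing on $[|\rho|^2,\infty)$, and let $\nu$ be the pseudo-dimension of $\X$. Then
\[
\|\varphi(-\Delta)\|_{p\to q}\asymp\Big(\int_0^1\varphi(|\rho|^2+t^2)^\gamma\,t^{\nu-1}dt\Big)^{1/\gamma}+\sup_{t\ge1}t^{n/r}\varphi(|\rho|^2+t^2).
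\]
\end{corollary}

For example, $\|e^{t\Delta}\|_{p\to q}\asymp t^{-\nu/(2\gamma)}e^{-t|\rho|^2}$ for $t\ge1$. This is the sharp rate of Cowling, Giulini and Meda \cite{CGM93}, whereas Theorem \ref{thm_RR} gives only the power $t^{-\nu/(2r)}$.

Our main results go beyond rearrangement invariance and use the curvature of the $K$-orbits in frequency space. Write $\X=\prod_i\X_i$ as a product of irreducible spaces of dimensions $n_i$, and write $\lambda=(\lambda_i)$ accordingly. For $R=(R_i)$ with all $R_i\ge1$, let $B_R=\{\lambda:|\lambda_i|\le R_i\text{ for all }i\}$. For $1\le\sigma\le r$ we use the Morrey type norm
\[
\|m\|_{\M^r_\sigma}=\sup_R\,\mu(B_R)^{\frac1r-\frac1\sigma}\Big(\int_{B_R}|m|^\sigma\,d\mu\Big)^{1/\sigma}.
\]
This norm increases with $\sigma$, and $\|m\|_{\M^r_\sigma}\lesssim\|m\|_{L^{r,\infty}}$ when $\sigma<r$.

The permissible values of $\sigma$ are governed by a number $s_\X$ attached to the root system. Suppose first that $\X$ is irreducible of rank $l$. For a nonempty set $I\subset\{1,\dots,l\}$, let $\Sigma_I$ be the set of positive roots that involve at least one of the simple roots $\alpha_i$, $i\in I$. Define
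\begin{equation}\label{eq_sX}
D_I=|I|+\sum_{\alpha\in\Sigma_I}m_\alpha,\qquad
\kappa_I=\frac12\min_{\lambda\ne0}\sum_{\substack{\alpha\in\Sigma_I\\ \langle\alpha,\lambda\rangle\neq0}}m_\alpha,\qquad
s_\X=\max_I\frac{D_I}{\kappa_I}.
\end{equation}
In general, put $s_\X=\max_is_{\X_i}$. We always have $2<s_\X<\infty$. We call every real $s>s_\X$ \emph{admissible}. We also call $s_\X$ admissible if $\X$ is irreducible and the maximum in \eqref{eq_sX} is not attained at two sets $I\subsetneq I'$. With $\F=\R,\C,\mathbb H$ and $a=\dim_\R\F$, Lemma \ref{lem_examples} gives
\begin{equation}\label{eq_table}
s_\X=\begin{cases}
2n/(n-1)&\text{in rank one},\\
2d-2+2/a&\text{for }G=\mathrm{SL}(d,\F),\ d\ge2,\\
d+1&\text{for }G=\mathrm{SO}_0(d,2),\ \mathrm{SU}(d,2),\ \mathrm{Sp}(d,2),\ d\ge3.
\end{cases}
\end{equation}
In all these cases $s_\X$ is admissible, except for $\mathrm{SO}_0(3,2)$.

\begin{theorem}\label{thm_main}
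Let $\X$ be any symmetric space of noncompact type and let $s$ be admissible. Put $N=s/(s-2)$ and $\delta=\min\{1/p-1/2,\,1/2-1/q\}$. Suppose that $1\le\sigma\le r$ and
\begin{equation}\label{eq_sigma}
\frac1\sigma\le\frac{N+1}{2r},\qquad\frac1\sigma<\frac12+N\delta,
\end{equation}
where equality is allowed in the second condition if $\delta=0$. Then, for every multiplier $m$,
\begin{equation}\label{eq_main}
\|T_m\|_{p\to q}\le C\|m\|_{\M^r_\sigma}.
\end{equation}
\end{theorem}

Since $N>1$, some $\sigma<r$ always satisfies \eqref{eq_sigma}. Theorem \ref{thm_main} therefore contains Theorem \ref{thm_RR} for every $\X$, $p$ and $q$. It also applies to symbols for which \eqref{eq_ri} is infinite (Remark \ref{rem_strict}). When $\sigma=\gamma$ is allowed, no condition on $|m|$ can do better.

\begin{theorem}\label{thm_char}
Let $s$ be admissible.
\begin{enumerate}[\rm(i)]
\item If $\min\{p',q\}>s$ and $1/p'+1/q\le1/(s-1)$, then
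\[
\sup_{|m_0|\le|m|}\|T_{m_0}\|_{p\to q}\asymp\|T_{|m|}\|_{p\to q}\asymp\|m\|_{\M^r_1}.
\]
\item If $q=2$ and $p'\ge2s-2$, then $\|T_m\|_{p\to2}\asymp\|m\|_{\M^r_2}$.
\end{enumerate}
\end{theorem}

Part (ii) describes all invariant operators from $L^p(\X)$ to $L^2(\X)$ in its range. For radial multipliers on $\R^n$, its counterpart is a known consequence of the Stein-Tomas theorem; see \cite{GS08}. Our next result concerns the sharpness of the exponents.

\begin{theorem}\label{thm_sharp}
Suppose that \eqref{eq_main} holds for all multipliers, for some $1\le\sigma\le r$.
\begin{enumerate}[\rm(i)]
\item If $\sigma=1$, then $\min\{p',q\}>s_\X$.
\item Let $\X$ have rank one, or let $G$ be as in the third line of \eqref{eq_table}. If $\sigma=1$, then $1/p'+1/q\le1/(s_\X-1)$. If $\sigma=q=2$, then $p'\ge2s_\X-2$.
\item If $\X$ has rank one, then $1/\sigma\le\min\{(n+1)/(2r),\,1/2+n\delta\}$.
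\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item On the spaces in (ii), the ranges in Theorem \ref{thm_char} with $s=s_\X$ are exact. For $\mathrm{SO}_0(3,2)$ this holds up to the cases of equality.
\item On every $\X$, if $p'\ge s_\X(s_\X-1)$, then the conclusion of Theorem \ref{thm_char}(i) holds if and only if $q>s_\X$.
\item In rank one $N=n$ for $s=s_\X$, so Theorem \ref{thm_main} finds the infimum of the possible $\sigma$ for all $p$ and $q$.
\item We do not determine the exact range on every space of higher rank. The remaining gap is described in the final remarks.
\end{enumerate}
\end{remark}

\subsection{Uniform restriction estimates on noncompact type symmetric spaces}
A general multiplier may be concentrated near the walls of the Weyl chamber. We therefore need estimates for the spherical functions $\phi_\lambda$ that are uniform in all $\lambda\in\fa^*$. Put $v(\lambda)=\prod_i(1+|\lambda_i|)^{n_i}$.

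\begin{theorem}\label{thm_sph}
Let $2<s<\infty$. The estimate $\|\phi_\lambda\|_{L^s(\X)}\le Cv(\lambda)^{-1/s}$ holds uniformly in $\lambda\in\fa^*$ if and only if $s>s_\X$. If $s_\X$ is admissible, then the estimate holds for $s=s_\X$ with $L^{s,\infty}$ in place of $L^s$.
\end{theorem}

\begin{theorem}\label{thm_rest}
Let $s$ be admissible, $\min\{p',q\}>s$ and $1/p'+1/q\le1/(s-1)$. Then the operators $\Pi_\lambda f=f*\phi_\lambda$ satisfy
\[
\|\Pi_\lambda\|_{p\to q}\asymp v(\lambda)^{-\frac1{p'}-\frac1q},\qquad\lambda\in\fa^*.
\]
In particular, $\|\widetilde f(\lambda,\cdot)\|_{L^2(K)}\le Cv(\lambda)^{-1/p'}\|f\|_p$ whenever $2s-2\le p'<\infty$.
\end{theorem}

Restriction estimates in rank one are known; see \cite{CH18,GL23,BD23}. In higher rank, the closest results are those of Mockenhaupt \cite{Moc91} for $K$-orbits in $\fp$ and of Marshall \cite{Mar16} for compact locally symmetric spaces. The endpoint $p'=2(n+l)/(n-l)$ in these results was recently obtained by Harris, Hou and Huang \cite{HHH26}. All three papers require a regular spectral direction. Under that assumption their range is larger than ours, but it does not persist up to the walls. For $\mathrm{SL}(3,\R)$, for instance, their exponent is $14/3$, while $s_\X=6$.

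Pointwise bounds for $\phi_\lambda$ that allow singular $\lambda$ appear in \cite{DKV83,BP16,BMMP26}. On a general real group, these do not give the full decay when $\lambda$ and the group variable approach the walls together. Rootwise bounds that do so are known for complex groups \cite{BMMP26,LZ26}, and on bounded sets for $\mathrm{SL}(3,\R)$ \cite{Li25}. We treat all $G$ by an energy estimate for Opdam's first order system \cite{Opd95}. The rational analogue of this system has been used to estimate the Dunkl kernel in \cite{RdJ02,Lan26,CLWW26}. To pass from Theorem \ref{thm_sph} to Theorem \ref{thm_rest}, we adapt the arguments of Tomas \cite{Tom75}, Guti\'errez \cite{Gut00}, and Bak and Seeger \cite{BS11}, splitting the kernel according to its size.

The article is arranged as follows. Section \ref{sec_prelim} collects background material. Section \ref{sec_sph} proves the estimates for spherical functions, and Section \ref{sec_rest} proves Theorem \ref{thm_rest}. The multiplier theorems are established in Section \ref{sec_mult}. Section \ref{sec_sharp} contains the proofs of Theorem \ref{thm_sharp} and of the necessity in Theorem \ref{thm_sph}.

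\section{Preliminaries}\label{sec_prelim}
\subsection{Generalities}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\X$ and the exponents, and $A\asymp B$ if also $B\lesssim A$. The conjugate exponent of $p$ is $p'$, the norm of an operator from $L^p(\X)$ to $L^q(\X)$ is $\|\cdot\|_{p\to q}$, and $|E|$ is the volume of a set $E$.

\subsection{Riemannian symmetric spaces}
We follow \cite{Hel00,Hel08}. Here $G$ is a connected noncompact semisimple Lie group with finite center, $K$ is a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\fp$ is the Cartan decomposition, and $\fa\subset\fp$ is maximal abelian of dimension $l$. The Killing form identifies $\fa^*$ with $\fa$. Let $\Sigma$ be the restricted root system, with multiplicities $m_\alpha$, Weyl group $W$ and reflections $s_\alpha$. Fix positive roots $\Sigma^+$, with indivisible roots $\Sigma_0^+$, simple roots $\alpha_1,\dots,\alpha_l$ and open chamber $\fa^+$. Put $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$ and $\nu=l+2|\Sigma_0^+|$. In polar coordinates, the volume of $\X$ has density $C\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\alpha(H)$ on $\fa^+$.

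Let $\omega_1,\dots,\omega_l\in\fa$ be the basis dual to the simple roots, and let $H_I=\sum_{i\in I}\omega_i$. Then $\Sigma_I=\{\alpha\in\Sigma^+:\alpha(H_I)\ne0\}$. The span of $\Sigma_I$ is $W$-invariant, because each reflection $s_\alpha$ with $\alpha\in\Sigma^+$ either has $\alpha\in\Sigma_I$ or fixes $H_I$. If $\X$ is irreducible, this span is all of $\fa^*$, and so $\kappa_I>0$. Since $2\kappa_I<D_I$, we get $2<s_\X<\infty$.

\begin{lemma}\label{lem_examples}
Formula \eqref{eq_table} holds, and in these cases $s_\X$ is admissible unless $\mathfrak g=\mathfrak{so}(3,2)$.
\end{lemma}
\begin{proof}
In rank one, $D_I=n$ and $2\kappa_I=n-1$.

For $\mathrm{SL}(d,\F)$, the set $\Sigma_I$ is the edge set of a complete multipartite graph on $d$ vertices with $|I|+1$ parts. Its minimum degree $u$ is $d$ minus the size of the largest part, so $u\ge|I|$. The number $2\kappa_I/a$ is the edge connectivity of the graph. This equals $u$, since the diameter is at most two \cite{Ple75}. There are at most $u(d-u)+u(u-1)/2$ edges. Hence $D_I/\kappa_I\le2d-u-1+2/a$, with equality if $u=1$, and $u=1$ forces $|I|=1$.

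In the third case the roots lie on four lines. The lines through $e_1\pm e_2$ carry multiplicity $a$, and those through $e_1$ and $e_2$ carry total multiplicity $b=a(d-1)-1\ge a$. A nonzero $\lambda$ is orthogonal to at most one of them. The pairs $(D_I,2\kappa_I)$ are thus $(1+2a+b,\,2a)$ and $(1+a+2b,\,a+b)$ for $|I|=1$, and $(2ad,\,2a+b)$ for $|I|=2$. The corresponding values of $D_I/\kappa_I$ are
\[
d+1,\qquad 2+\frac{2(1+b)}{a+b}\le d+1,\qquad\frac{4ad}{ad+a-1}\le4.
\]
The last one equals $d+1$ only when $a=1$ and $d=3$.
\end{proof}

\subsection{Fourier transform on Riemannian symmetric spaces}
With $H(g)\in\fa$ the Iwasawa projection, put
\[
\widetilde f(\lambda,k)=\int_Gf(g)e^{(i\lambda-\rho)H(g^{-1}k)}dg,\qquad\phi_\lambda(g)=\int_Ke^{-(i\lambda+\rho)H(g^{-1}k)}dk.
\]
For $\lambda\in\fa^*$ we have $|\phi_\lambda|\le1$. For $f,g\in L^1\cap L^2(\X)$, the addition formula for $\phi_\lambda$ and the Plancherel theorem \cite[Ch.~III]{Hel08} give
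\begin{equation}\label{eq_planch}
\langle\Pi_\lambda f,g\rangle=\int_K\widetilde f(\lambda,k)\overline{\widetilde g(\lambda,k)}\,dk,\qquad
\langle T_mf,g\rangle=\int_{\fa^*}m(\lambda)\langle\Pi_\lambda f,g\rangle\,d\mu(\lambda).
\end{equation}
If $\Phi$ is $K$-biinvariant, then $f*\Phi=T_{\widehat\Phi}f$, where $\widehat\Phi(\lambda)=\int\Phi\,\phi_{-\lambda}$, and $\|\Phi\|_2=\|\widehat\Phi\|_{L^2(\mu)}$. The Gindikin-Karpelevich formula and Stirling's formula give
\begin{equation}\label{eq_c}
|c(\lambda)|^{-2}\asymp\prod_{\alpha\in\Sigma_0^+}\langle\alpha,\lambda\rangle^2(1+|\langle\alpha,\lambda\rangle|)^{m_\alpha+m_{2\alpha}-2}.
\end{equation}
They also show that $t^{l-n}|c(t\lambda)|^{-2}$ tends, as $t\to\infty$, to a positive multiple of
\[
\varpi(\lambda)=\prod_{\alpha\in\Sigma^+}|\langle\alpha,\lambda\rangle|^{m_\alpha},
\]
which is the density of Lebesgue measure on $\fp$ in polar coordinates. By \eqref{eq_c}, $\mu(B_R)\asymp V_R$, where $V_R=\prod_iR_i^{n_i}$.

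\subsection{Dyadic decomposition}
Let $\Delta_i$ be the Laplace-Beltrami operator of $\X_i$, and let $h_R$ be the convolution kernel of $\prod_ie^{R_i^{-2}\Delta_i}$. Then $\|h_R\|_1=1$ and $\|h_R\|_\infty\le\int\widehat{h_R}\,d\mu\lesssim V_R$. Hence
\begin{equation}\label{eq_heat}
\|h_R\|_t\lesssim V_R^{1/t'}\quad(1\le t\le\infty),\qquad\widehat{h_R}\gtrsim1\ \text{ on }B_R.
\end{equation}
We call $R$ dyadic if every $R_i\in\{1,2,4,\dots\}$. For such $R$, let $A_R$ be the set of $\lambda\in B_R$ with $|\lambda_i|>R_i/2$ whenever $R_i>1$. These sets partition $\fa^*$, and $v\asymp V_R$ on $A_R$. Define
\[
Q_R=\prod_i\big(e^{R_i^{-2}\Delta_i}-e^{2R_i^{-2}\Delta_i}\big),
\]
and let $\chi_R$ be its symbol. The symbol of $-\Delta_i$ is $|\lambda_i|^2+|\rho_i|^2\asymp(1+|\lambda_i|)^2$. Therefore
\begin{equation}\label{eq_chi}
\chi_R\asymp1\ \text{ on }A_R,\qquad0<\chi_R^n\lesssim(v/V_R)^\theta\ \text{ on }\fa^*\quad(0\le\theta\le1).
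\end{equation}
Young's inequality and \eqref{eq_heat} give
\begin{equation}\label{eq_bern}
\|Q_R\|_{p_1\to p_2}\lesssim V_R^{1/p_1-1/p_2},\qquad1\le p_1\le p_2\le\infty.
\end{equation}
We also need
\begin{equation}\label{eq_LP}
\sum_{R\text{ dyadic}}\|Q_Rf\|_p^2\lesssim\|f\|_p^2,\qquad1<p\le2.
\end{equation}
To see this, note that
\[
\|(e^{t\Delta_i}-e^{2t\Delta_i})f\|_p^2\le\int_t^{2t}\|u\Delta_ie^{u\Delta_i}f\|_p^2\,\frac{du}u.
\]
Sum over $t=4^{-j}$, $j\ge0$. As $p\le2$, Minkowski's inequality bounds the sum by the square of the $L^p$ norm of $(\int_0^\infty|u\Delta_ie^{u\Delta_i}f|^2du/u)^{1/2}$. This norm is $\lesssim\|f\|_p$ by Stein's theorem for symmetric diffusion semigroups \cite[Ch.~IV]{Ste70}. Applying this to each factor in turn proves \eqref{eq_LP}.

\section{Uniform estimates for spherical functions}\label{sec_sph}
We obtain the decay of $\phi_\lambda$ by following a first order system along a broken line in the Weyl chamber. The first lemma is an averaging estimate for such systems. Its constant remains uniform when eigenvalues of the oscillating part collide.

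\begin{lemma}\label{lem_ode}
Let $\mathcal A$ be a compact set of real diagonal matrices, let $L$ be a Hermitian matrix of the same size, and let $\kappa\ge0$. Assume that $\langle Lz,z\rangle\ge\kappa|z|^2$ for every eigenvector $z$ of every $A\in\mathcal A$. Let $A\in\mathcal A$, $R>0$ and $1/R\le t'\le t''$, and suppose that
\[
\frac{du}{dt}=iRAu-\frac1tLu+E(t)u\ \text{ on }[t',t''],\qquad\int_{t'}^{t''}\|E(t)\|\,dt\le C_0.
\]
Then $|u(t'')|\le C(t'/t'')^\kappa|u(t')|$, where $C$ depends only on $\mathcal A$, $L$, $\kappa$ and $C_0$.
\end{lemma}
\begin{proof}
By compactness, it suffices to treat $A=\operatorname{diag}(a_w)$ near a fixed $A_0\in\mathcal A$. Let $L_0$ be the block diagonal part of $L$ relative to the eigenspaces of $A_0$. By hypothesis, $L_0\ge\kappa$. If the indices $w,w'$ lie in different blocks, then $|a_w-a_{w'}|$ is bounded below, and we put $B_{ww'}=2L_{ww'}/(i(a_{w'}-a_w))$. Otherwise we put $B_{ww'}=0$. The matrix $B$ is Hermitian and uniformly bounded, and $i(BA-AB)=2(L-L_0)$.

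Define $\mathcal E(t)=|u|^2+(Rt)^{-1}\langle Bu,u\rangle$. Differentiating, we find
\[
\frac{d\mathcal E}{dt}=-\frac2t\langle Lu,u\rangle+\frac1t\langle i(BA-AB)u,u\rangle+O\Big(\frac1{Rt^2}+\|E\|\Big)|u|^2.
\]
The first two terms add up to $-2t^{-1}\langle L_0u,u\rangle$. Since $\mathcal E=(1+O(1/(Rt)))|u|^2$, there is a constant $C_1$ such that, for $Rt\ge C_1$, we have $\mathcal E\asymp|u|^2$ and
\[
\frac{d\mathcal E}{dt}\le\Big(-\frac{2\kappa}t+\frac C{Rt^2}+C\|E\|\Big)\mathcal E.
\]
Gronwall's inequality gives the claim in this range. For $1\le Rt\le C_1$, it is enough to use $\frac d{dt}|u|^2\le C(t^{-1}+\|E\|)|u|^2$.
\end{proof}

We now recall the system. For $\xi\in\fa$, the Cherednik operator is
\[
\mathcal D_\xi f(H)=\partial_\xi f(H)+\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)\frac{f(H)-f(s_\alpha H)}{1-e^{-2\alpha(H)}}-\rho(\xi)f(H).
\]
For each $\lambda\in\fa^*$ there is an analytic function $\mathcal G$ on $\fa$ with $\mathcal G(0)=1$ and $\mathcal D_\xi\mathcal G=i\lambda(\xi)\mathcal G$ for all $\xi$. Its average $|W|^{-1}\sum_w\mathcal G(w^{-1}H)$ is the Heckman-Opdam hypergeometric function, which equals $\phi_\lambda(\exp H)$. See \cite[Section 3]{Opd95} and \cite[Part I, Ch.~5]{HS94}; the root system there is $2\Sigma$, with multiplicities $m_\alpha/2$.

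Put $u_w(H)=\mathcal G(w^{-1}H)$ and $u=(u_w)_{w\in W}$, so that $|\phi_\lambda(\exp H)|\le|u(H)|$. Let $\epsilon_\alpha(w)=\pm1$ be the sign of the root $w^{-1}\alpha$. We evaluate the equation for $\mathcal D_{w^{-1}\xi}$ at $w^{-1}H$. Using $2/(1-e^{-2t})=1+\coth t$ and $2\rho(w^{-1}\xi)=\sum_{\alpha\in\Sigma^+}m_\alpha\epsilon_\alpha(w)\alpha(\xi)$, we obtain, on $\fa^+$,
\begin{equation}\label{eq_KZ}
\partial_\xi u_w=i(w\lambda)(\xi)u_w-\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(\xi)\Big[\coth\alpha(H)\,(u_w-u_{s_\alpha w})-\epsilon_\alpha(w)u_{s_\alpha w}\Big].
\end{equation}
Since $\epsilon_\alpha(s_\alpha w)=-\epsilon_\alpha(w)$, the terms containing $\epsilon_\alpha$ form a real antisymmetric matrix. The terms containing $\coth$ form a negative semidefinite matrix when $\xi\in\overline{\fa^+}$. Thus $|u|$ is nonincreasing in these directions, as in \cite[Section 6]{Opd95}.

\begin{proposition}\label{prop_point}
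Let $\X$ be irreducible, $\lambda\in\fa^*$ and $H\in\fa^+$. Number the simple roots so that $t_i=\alpha_i(H)$ satisfy $t_1\ge\dots\ge t_l$, and put $t_{l+1}=0$. Let
\[
I(i)=\{1,\dots,i\},\qquad R=\max\{1,|\lambda|\},\qquad\tau_i=\max\{1,R\min\{t_i,1\}\}.
\]
Then, for every $\varepsilon>0$,
\[
|\phi_\lambda(\exp H)|\le C_\varepsilon\,e^{-(1-\varepsilon)\rho(H)}\prod_{i=1}^l\Big(\frac{\tau_{i+1}}{\tau_i}\Big)^{\kappa_{I(i)}}.
\]
\end{proposition}
\begin{proof}
Join $0$ to $H$ by the path $Z(t)=\sum_i\min\{t,t_i\}\omega_i$, $0\le t\le t_1$, and write $u(t)$ for $u(Z(t))$. The path lies in $\fa^+$ for $t>0$. For $t_{i+1}<t<t_i$ its velocity is $\xi=H_{I(i)}$, so only the roots $\alpha\in\Sigma_{I(i)}$ contribute to \eqref{eq_KZ}. They satisfy
\begin{equation}\label{eq_path}
\alpha(\xi)\ge1,\qquad0\le\alpha(Z(t))-t\alpha(\xi)\le Ct_{i+1}.
\end{equation}
For $t\le1/R$, monotonicity gives $|u(t)|\le|u(0)|=|W|^{1/2}$.

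Next consider the interval $[t_{i+1},t_i]\cap[1/R,1]$. If it has positive length, then $R=|\lambda|$ and the interval equals $[\tau_{i+1}/R,\tau_i/R]$. Otherwise $\tau_i=\tau_{i+1}$. By \eqref{eq_path},
\[
\alpha(\xi)\coth\alpha(Z(t))=\frac1t+O\Big(1+\frac{t_{i+1}}{t^2}\Big),
\]
and the error has bounded integral over the interval. So \eqref{eq_KZ} has the form considered in Lemma \ref{lem_ode}, with
\[
A=\operatorname{diag}\big((w\lambda)(\xi)/|\lambda|\big),\qquad(Lz)_w=\frac12\sum_{\alpha\in\Sigma_{I(i)}}m_\alpha(z_w-z_{s_\alpha w}).
\]
As $\lambda$ varies, $A$ ranges over a compact set. If $\alpha\in\Sigma_{I(i)}$ and $\langle\alpha,w\lambda\rangle\ne0$, then $(w\lambda)(\xi)\ne(s_\alpha w\lambda)(\xi)$. An eigenvector $z$ of $A$ therefore vanishes at one of the indices $w$, $s_\alpha w$. Summing over unordered pairs, we get
\[
\langle Lz,z\rangle=\frac12\sum_{\alpha\in\Sigma_{I(i)}}m_\alpha\sum_{\{w,s_\alpha w\}}|z_w-z_{s_\alpha w}|^2
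\ge\frac12\sum_w|z_w|^2\sum_{\substack{\alpha\in\Sigma_{I(i)}\\ \langle\alpha,w\lambda\rangle\ne0}}m_\alpha\ge\kappa_{I(i)}|z|^2.
\]
By Lemma \ref{lem_ode}, this interval contributes the factor $C(\tau_{i+1}/\tau_i)^{\kappa_{I(i)}}$. This completes the proof if $t_1\le1$.

Finally, for $t\ge1$, \eqref{eq_path} gives $\coth\alpha(Z(t))=1+O(e^{-2t})$. Hence
\[
\frac{du_w}{dt}=\big(i(w\lambda)(\xi)-\rho(\xi)\big)u_w+\sum_{\alpha:\,\epsilon_\alpha(w)=1}m_\alpha\alpha(\xi)u_{s_\alpha w}+O(e^{-2t})|u|.
\]
If $\ell$ is the length function on $W$, then $\epsilon_\alpha(w)=1$ means that $\ell(s_\alpha w)>\ell(w)$. For $0<\eta<1$, the vector $U=(\eta^{-\ell(w)}u_w)_w$ therefore satisfies
\[
\frac d{dt}|U|^2\le2\big(-\rho(Z'(t))+C\eta+C_\eta e^{-2t}\big)|U|^2.
\]
Integration over $[1,t_1]$ gives $|u(t_1)|\le C_\eta e^{-\rho(H)+C\eta t_1}|u(1)|$. Since $t_1\lesssim\rho(H)$, the result follows by taking $\eta$ small.
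\end{proof}

\begin{proof}[\textbf{Proof of the estimates in Theorem \ref{thm_sph}}]
Spherical functions on a product are products, so we may assume that $\X$ is irreducible. It suffices to consider one sector $t_1\ge\dots\ge t_l>0$ of $\fa^+$. Write $D_i=D_{I(i)}$ and $\kappa_i=\kappa_{I(i)}$, and put $D_0=0$ and $\Sigma_{I(0)}=\emptyset$. Note that $D_l=n$.

For $l$-tuples $\mathbf b,\mathbf j$ of nonnegative integers, consider the cell on which
\[
b_i\le t_i<b_i+1,\qquad2^{j_i}\le\tau_i/\tau_{i+1}<2^{j_i+1}\qquad(1\le i\le l).
\]
Put $\rho_{\mathbf b}=\rho(\sum b_i\omega_i)\asymp|\mathbf b|$. On this cell $\tau_i\asymp2^{j_i+\dots+j_l}$, and $t_i$ lies in an interval of length $\lesssim\tau_i/R$. If $\alpha\in\Sigma_{I(i)}\setminus\Sigma_{I(i-1)}$, then $\alpha(H)\lesssim t_i$, so $\sinh\alpha(H)\lesssim e^{\alpha(H)}\tau_i/R$. These roots have total multiplicity $D_i-D_{i-1}-1$. The corresponding subset of $\X$ thus has volume at most a constant times
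\[
e^{2\rho_{\mathbf b}}\prod_i(\tau_i/R)^{D_i-D_{i-1}}\asymp R^{-n}e^{2\rho_{\mathbf b}}\,2^{\sum D_ij_i}.
\]
On the same set, $|\phi_\lambda|\lesssim e^{-(1-\varepsilon)\rho_{\mathbf b}}2^{-\sum\kappa_ij_i}$ by Proposition \ref{prop_point}. Choose $\varepsilon$ with $(1-\varepsilon)s>2$. Then the sector contributes to $\|\phi_\lambda\|_s^s$ at most
\begin{equation}\label{eq_sum}
CR^{-n}\sum_{\mathbf b}e^{(2-(1-\varepsilon)s)\rho_{\mathbf b}}\sum_{\mathbf j}2^{\sum(D_i-s\kappa_i)j_i}.
\end{equation}
Both series converge if $s>s_\X$.

If $s=s_\X$ is admissible, then $D_i=s\kappa_i$ for at most one index $i_0$. If there is no such index, \eqref{eq_sum} still converges. Otherwise, fix $y>0$. The set $\{|\phi_\lambda|>y\}$ meets only the cells with $2^{\sum\kappa_ij_i}\lesssim y^{-1}e^{-(1-\varepsilon)\rho_{\mathbf b}}$. We sum their volumes first in $j_{i_0}$, which is a geometric sum. The result is at most $Cy^{-s}$ times \eqref{eq_sum} with the index $i_0$ omitted. This proves the weak type estimate.
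\end{proof}

\section{The restriction theorem}\label{sec_rest}
In this section we use Theorem \ref{thm_sph} only in the form
\begin{equation}\label{eq_weak}
\|\phi_\lambda\|_{L^{s,\infty}}\lesssim v(\lambda)^{-1/s},\qquad\lambda\in\fa^*,
\end{equation}
which holds for every admissible $s$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_rest}}]
Let $\lambda\in A_R$, and put $V=V_R$ and $S=Q_R^n$. The lower bound follows from \eqref{eq_heat}, since $\langle\Pi_\lambda h_R,h_R\rangle\gtrsim1$.

For the upper bound, let $E,F\subset\X$ have finite positive volume, and let $|f|\le1_E$ and $|g|\le1_F$. For $\varepsilon>0$ put $\Phi=\phi_\lambda1_{\{|\phi_\lambda|>\varepsilon\}}$. We have $S\Pi_\lambda f=\chi_R(\lambda)^n\Pi_\lambda f$, and $S$ is uniformly bounded on $L^\infty$. Hence
\begin{equation}\label{eq_split}
|\langle\Pi_\lambda f,g\rangle|\lesssim\varepsilon|E||F|+\|S(f*\Phi)\|_2|F|^{1/2}.
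\end{equation}
By \eqref{eq_weak}, the set $E_j=\{2^j\varepsilon<|\phi_\lambda|\le2^{j+1}\varepsilon\}$ has volume $\lesssim(2^j\varepsilon)^{-s}V^{-1}$. Also $\int_{E_j}|\phi_{-\eta}|\lesssim|E_j|^{1-1/s}v(\eta)^{-1/s}$ for all $\eta\in\fa^*$. Summing over $j\ge0$ and using $s>2$, we obtain
\begin{equation}\label{eq_Phi}
\|\Phi\|_2^2\lesssim\varepsilon^{2-s}V^{-1},\qquad|\widehat\Phi(\eta)|\lesssim\varepsilon^{2-s}V^{-1}\big(V/v(\eta)\big)^{1/s}.
\end{equation}
The second bound and \eqref{eq_chi} give $\|S(f*\Phi)\|_2\lesssim\varepsilon^{2-s}V^{-1}|E|^{1/2}$. Take $g=f$, $F=E$ and $\varepsilon=(V|E|)^{-1/(s-1)}$ in \eqref{eq_split}. As $\lambda$ was arbitrary, this proves
\[
\|\widetilde f(\eta,\cdot)\|_{L^2(K)}^2\lesssim|E|^2\big(v(\eta)|E|\big)^{-\frac1{s-1}},\qquad\eta\in\fa^*.
\]

We now return to general $g$ and $\varepsilon$. The last estimate, \eqref{eq_chi} and the first bound in \eqref{eq_Phi} give
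\[
\|S(f*\Phi)\|_2^2=\int\chi_R^{2n}|\widehat\Phi|^2\|\widetilde f(\eta,\cdot)\|_{L^2(K)}^2\,d\mu(\eta)\lesssim|E|^2(V|E|)^{-\frac1{s-1}}\varepsilon^{2-s}V^{-1}.
\]
Insert this in \eqref{eq_split} and take $\varepsilon=(V|E|)^{-1/(s(s-1))}(V|F|)^{-1/s}$. We arrive at
\begin{equation}\label{eq_rwt}
|\langle\Pi_\lambda f,g\rangle|\lesssim V^{-\theta_1-\theta_2}|E|^{1-\theta_1}|F|^{1-\theta_2}
\end{equation}
for $(\theta_1,\theta_2)=(\frac1{s(s-1)},\frac1s)$. The same estimate holds at $(0,0)$ because $|\phi_\lambda|\le1$, and at $(0,\frac1s)$ by \eqref{eq_weak}. By \eqref{eq_planch} we may interchange $\theta_1$ and $\theta_2$. Taking geometric means, we get \eqref{eq_rwt} on the whole pentagon
\[
0\le\theta_1,\theta_2\le\frac1s,\qquad\theta_1+\theta_2\le\frac1{s-1}.
\]

This is a restricted weak type estimate. Under our hypotheses, $(1/p',1/q)$ is an interior point of a segment of slope $-1$ contained in the pentagon. The factor $V^{-\theta_1-\theta_2}$ is constant on this segment, and $p\le q$. The Marcinkiewicz interpolation theorem \cite[Section 5.3]{BL76} gives the strong type bound. The last assertion of the theorem is the case $q=p'$, by \eqref{eq_planch}.
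\end{proof}

\section{$L^p\to L^q$ Fourier multipliers on Riemannian symmetric spaces}\label{sec_mult}
We first estimate multipliers supported in a single set $A_R$, and then add the pieces by means of \eqref{eq_LP}. The converse estimates come from testing on heat kernels.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
Write $x=1/p-1/2$, $y=1/2-1/q$ and $z=1/\sigma$. We call a triple $(x,y,z)\in[0,\frac12)^2\times[0,1]$ \emph{good} if
\[
\|T_m\|_{p\to q}\le CV_R^{x+y-z}\|m\|_{L^{1/z}(\mu)}
\]
for all dyadic $R$ and all multipliers supported in $A_R$. Good triples form a convex set, by the Riesz-Thorin theorem for the trilinear form $\langle T_mf,g\rangle$. Goodness is preserved when $x$ and $y$ are interchanged, by duality. It is also preserved when $x$ or $y$ is increased, by \eqref{eq_bern} and the identity $T_m=Q_RT_{m/\chi_R^2}Q_R$.

In terms of $N$, the hypotheses of Theorem \ref{thm_rest} read $x,y>\frac1{2N}$ and $x+y\ge\frac2{N+1}$. The following triples are good:
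\[
O=(0,0,0),\qquad P=\Big(\frac1{N+1},0,\frac12\Big),\qquad P_t=\Big(\frac2{N+1}-t,\,t,\,1\Big)\quad\Big(\frac1{2N}<t\le\frac1{N+1}\Big).
\]
For $O$ this is the Plancherel theorem. For $P_t$ it follows from \eqref{eq_planch} and Theorem \ref{thm_rest}. For $P$, apply the same theorem to $\|T_mf\|_2^2=\int|m|^2\langle\Pi_\lambda f,f\rangle\,d\mu$.

Now let $(x,y,z)$ satisfy \eqref{eq_sigma}. We may assume that $y\le x$, so that $\delta=y$. Put
\[
y_0=\min\Big\{y,\frac z{N+1}\Big\},\qquad x_0=\frac{2z}{N+1}-y_0.
\]
Then $x_0\le x$: this is the first condition in \eqref{eq_sigma} if $y_0=y$, and otherwise $x_0=y_0\le x$. So it suffices to show that $(x_0,y_0,z)$ is good.

If $y=0$, then $z\le1/2$ and $(x_0,y_0,z)=2zP+(1-2z)O$. If $y>0$, put $\beta=\max\{2z-1,(N+1)y_0\}$, so that $\beta\le z$. We also have $\beta<2Ny_0$. Indeed, this follows from the second condition in \eqref{eq_sigma} if $y_0=y$, and otherwise $\beta=z=(N+1)y_0$. Thus $t=y_0/\beta$ lies in $(\frac1{2N},\frac1{N+1}]$, and
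\[
(x_0,y_0,z)=\beta P_t+2(z-\beta)P+(1-2z+\beta)O
\]
is a convex combination of good triples.

For a general multiplier $m$, put $m_R=m1_{A_R}\chi_R^{-2}$. We have shown that $\|T_{m_R}\|_{p\to q}\lesssim\|m\|_{\M^r_\sigma}$. By \eqref{eq_planch}, the Cauchy-Schwarz inequality and \eqref{eq_LP} for $p$ and $q'$,
\[
|\langle T_mf,g\rangle|\le\sum_R|\langle T_{m_R}Q_Rf,Q_Rg\rangle|\lesssim\|m\|_{\M^r_\sigma}\|f\|_p\|g\|_{q'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_lower}
We have $\|m\|_{\M^r_1}\lesssim\|T_{|m|}\|_{p\to q}$. If $p=2$ or $q=2$, then $\|m\|_{\M^r_2}\lesssim\|T_m\|_{p\to q}$.
\end{lemma}
\begin{proof}
By \eqref{eq_heat},
\[
\int_{B_R}|m|\,d\mu\lesssim\langle T_{|m|}h_R,h_R\rangle\lesssim\|T_{|m|}\|_{p\to q}V_R^{1-1/r}.
\]
If $q=2$, then in the same way $\|m\|_{L^2(B_R)}\lesssim\|T_mh_R\|_2\lesssim\|T_m\|_{p\to2}V_R^{1/2-1/r}$. The case $p=2$ follows by duality.
\end{proof}

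\begin{proof}[\textbf{Proof of Theorem \ref{thm_char}}]
The hypotheses of (i) are exactly \eqref{eq_sigma} with $\sigma=1$. Those of (ii) are \eqref{eq_sigma} with $\sigma=2$ and $\delta=0$. Apply Theorem \ref{thm_main} and Lemma \ref{lem_lower}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_ri}}]
The Kunze-Stein inequality \cite{Cow78} states that $\|f*\Phi\|_2\lesssim\|f\|_p\|\Phi\|_2$ for $p<2$. Thus $\|T_m\|_{p\to2}\lesssim\|m\|_{L^2(\mu)}$ for $p<2$, and by duality $\|T_m\|_{2\to q}\lesssim\|m\|_{L^2(\mu)}$ for $q>2$. If $p<2<q$, we write $m$ as a product of two multipliers of modulus $|m|^{1/2}$ and compose. In every case,
\[
\|T_m\|_{p\to q}\lesssim\|m\|_{L^\gamma(\mu)}.
\]
Apply this to $m_1=m1_{\{|m|>m^*(1)\}}$, and apply Theorem \ref{thm_RR} to $m-m_1$. We have $\|m_1\|_\gamma^\gamma\le\int_0^1m^*(t)^\gamma dt$ and $(m-m_1)^*\le\min\{m^*,m^*(1)\}$. This proves the upper bound in \eqref{eq_ri}.

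Now let $m\ge0$ be a nonincreasing function of $|\lambda|$. For $t\ge1$, the ball of measure $t$ centered at $0$ lies in a set $B_R$ with $\mu(B_R)\asymp t$. Lemma \ref{lem_lower} gives
\[
\|T_m\|_{p\to q}\gtrsim\sup_{t\ge1}t^{\frac1r-\frac1\gamma}\Big(\int_0^tm^*(u)^\gamma du\Big)^{1/\gamma},
\]
which dominates both terms in \eqref{eq_ri}. Finally, any multiplier $m$ has the same rearrangement as the radially nonincreasing function $\lambda\mapsto m^*(\mu\{\eta:|\eta|\le|\lambda|\})$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_spec}}]
By \eqref{eq_c}, $\mu\{|\lambda|\le t\}$ is comparable to $t^\nu$ for $t\le1$ and to $t^n$ for $t\ge1$. Apply Theorem \ref{thm_ri} to $m(\lambda)=\varphi(|\rho|^2+|\lambda|^2)$. As $m^*$ is nonincreasing, replacing the cut-off $1$ in \eqref{eq_ri} by $\mu\{|\lambda|\le1\}$ affects only the constants.
\end{proof}

\begin{remark}\label{rem_strict}
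Let $\sigma<r$ and $0<\varepsilon<n\sigma/r$. For large $j$, choose a $W$-invariant set $E_j\subset A_{(2^j,\dots,2^j)}$ with $\mu(E_j)=2^{j(n-\varepsilon)}$, and put $m=\sum_j2^{-j(n/r-\varepsilon/\sigma)}1_{E_j}$. Then $\|m\|_{\M^r_\sigma}<\infty$. However, $t^{1/r}m^*(t)\gtrsim2^{j\varepsilon(1/\sigma-1/r)}$ at $t=\mu(E_j)/2$. So Theorem \ref{thm_main} applies to $m$, although no rearrangement-invariant condition does.
\end{remark}

\section{Sharpness of the exponents}\label{sec_sharp}
We obtain necessary conditions by contracting $\X$ to its tangent space $\fp$. Let $\nu_\lambda$ be the $K$-invariant probability measure on the orbit $\Ad(K)\lambda\subset\fp$, and let $\psi_\lambda(Y)=\int e^{i\langle\xi,Y\rangle}d\nu_\lambda(\xi)$. In this section $\widehat F$ is the Euclidean Fourier transform on $\fp$. Uniformly for $k\in K$ and bounded $Y\in\fp$, we have, as $R\to\infty$,
\begin{equation}\label{eq_contr}
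\lambda\big(H(\exp(-Y/R)k)\big)=-R^{-1}\langle\Ad(k)\lambda,Y\rangle+O(|\lambda|R^{-2}).
\end{equation}

\begin{lemma}\label{lem_flat}
If $\X$ is irreducible, there is a unit vector $\lambda$ such that $\psi_\lambda\notin L^s(\fp)$ for all $1\le s\le s_\X$.
\end{lemma}
\begin{proof}
As $\psi_\lambda$ is bounded, we may take $s=s_\X$. Choose $I$ with $D_I=s\kappa_I$, and a unit vector $\lambda$ attaining the minimum that defines $\kappa_I$. Let $\fa_I$ be the span of the $\omega_i$ with $i\in I$. Let $\fp_I$ be its centralizer in $\fp$, and $K_I$ the identity component of its centralizer in $K$, so that $\fp_I=\Ad(K_I)\fa$. Fix a compact neighborhood $U$ of $H_I$ in $\fa_I$ on which the roots of $\Sigma_I$ are positive.

For $H\in U$, consider the function $\xi\mapsto\langle\xi,H\rangle$ on $\Ad(K)\lambda$. Its critical points are the points of the orbit in $\fp_I$, and they form the manifolds $C=\Ad(K_I)w\lambda$, $w\in W$. The tangent space at $w\lambda$ is the sum of the root spaces $\fp_\alpha$ with $\langle\alpha,w\lambda\rangle\ne0$, and the Hessian acts on $\fp_\alpha$ by the scalar $-\alpha(H)/\langle\alpha,w\lambda\rangle$; see \cite[Section 1]{DKV83}. So each $C$ is transversally nondegenerate, and the least codimension is $2\kappa_I$. Stationary phase with amplitude $e^{i\langle\xi,Y\rangle}$ gives
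\[
\psi_\lambda(tH+Y)=t^{-\kappa_I}\sum_Cc_C(t,H)\,\psi_C(Y)+O(t^{-\kappa_I-1/2})
\]
as $t\to\infty$, uniformly for $H\in U$ and for $Y\in\fa$ with $|Y|\le1$. Here the sum is over the distinct critical manifolds of codimension $2\kappa_I$, we have $|c_C(t,H)|\asymp1$, and $\psi_C$ is the inverse Fourier transform of the $K_I$-invariant probability measure on $C$.

These measures have disjoint supports in $\fp_I$. Hence the $\psi_C$ are linearly independent on $\fp_I$, and by $K_I$-invariance and analyticity they are linearly independent on the unit ball of $\fa$. Moreover, for large $t$,
\[
\varpi(tH+Y)\asymp t^{D_I-|I|}\prod_{\alpha\in\Sigma^+\setminus\Sigma_I}|\alpha(Y)|^{m_\alpha}.
\]
All norms on a finite dimensional space are equivalent. Therefore, for large $Z$ in the cone generated by $U$,
\[
\int_{Y\in\fa,\,|Y|\le1}|\psi_\lambda(Z+Y)|^s\varpi(Z+Y)\,dY\gtrsim|Z|^{D_I-|I|-s\kappa_I}=|Z|^{-|I|}.
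\]
The integral of the left-hand side over $Z\in\fa_I$ is at most $C\|\psi_\lambda\|_{L^s(\fp)}^s$. The integral of the right-hand side diverges, since $\dim\fa_I=|I|$.
\end{proof}

\begin{proof}[\textbf{Proof of the necessity in Theorem \ref{thm_sph}}]
By fixing the other components of $\lambda$, we reduce to an irreducible space. By \eqref{eq_contr}, $\phi_{R\lambda}(\exp(Y/R))\to\psi_\lambda(Y)$. The uniform $L^s$ estimate and Fatou's lemma then give $\psi_\lambda\in L^s(\fp)$ for every unit vector $\lambda$. Lemma \ref{lem_flat} shows that $s>s_\X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_sharp}}]
Estimate \eqref{eq_main} passes to each irreducible factor. To see this, multiply a multiplier on that factor by the indicator functions of the unit balls in the other factors, and test on tensor products. So we assume that $\X$ is irreducible.

Let $\zeta$ be a continuous $K$-invariant function on $\fp$ supported in $\{1/2\le|\xi|\le2\}$, and let $m_R(\lambda)=\zeta(\lambda/R)$. The asymptotics of the $c$-function give
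\[
\limsup_{R\to\infty}R^{-n/r}\|m_R\|_{\M^r_\sigma}\lesssim\|\zeta\|_{L^\sigma(\fp)}.
\]
For $F_1,F_2\in C_c^\infty(\fp)$, define $f_{j,R}(\exp(Y)K)=F_j(RY)$. Up to normalizing constants, $R^{n/t}\|f_{j,R}\|_t\to\|F_j\|_t$ for $1\le t<\infty$. By \eqref{eq_contr}, also $R^n\widetilde{f_{j,R}}(R\lambda,k)\to\widehat{F_j}(\Ad(k)\lambda)$, locally uniformly. We multiply the inequality
\[
|\langle T_{m_R}f_{1,R},f_{2,R}\rangle|\lesssim\|m_R\|_{\M^r_\sigma}\|f_{1,R}\|_p\|f_{2,R}\|_{q'}
\]
by $R^n$ and let $R\to\infty$. Using \eqref{eq_planch}, we obtain
\begin{equation}\label{eq_flat}
\Big|\int_\fp\zeta\,\widehat{F_1}\,\overline{\widehat{F_2}}\,d\xi\Big|\lesssim\|\zeta\|_{L^\sigma(\fp)}\|F_1\|_p\|F_2\|_{q'}.
\end{equation}
This extends to Schwartz functions. If $\sigma=1$, we may let $\zeta$ concentrate on an orbit. Then \eqref{eq_flat} holds with $d\nu_\lambda$ in place of $\zeta\,d\xi$ and $1$ in place of $\|\zeta\|_{L^1}$, for every unit vector $\lambda$.

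(i) Taking $\widehat{F_1}=1$ on the unit ball gives $\psi_\lambda\in L^q(\fp)$, and taking $\widehat{F_2}=1$ there gives $\psi_\lambda\in L^{p'}(\fp)$. Now apply Lemma \ref{lem_flat}.

(ii) Let $\sigma=1$. We use Knapp's example: take $\widehat{F_1}=\widehat{F_2}$ to be a bump function adapted to a parallelepiped $\mathcal Q\subset\fp$. This gives
\[
\nu_\lambda(\mathcal Q)\lesssim|\mathcal Q|^{\frac1{p'}+\frac1q}.
\]
If the orbit has dimension $d_0$, choose $\mathcal Q$ tangent to it, with $d_0$ sides of length $\varepsilon$ and $n-d_0$ sides of length $C\varepsilon^2$. Letting $\varepsilon\to0$, we get, on any irreducible space,
\begin{equation}\label{eq_knapp}
\frac1{p'}+\frac1q\le\frac{d_0}{2n-d_0}.
\end{equation}
In rank one $d_0=n-1$, and the right-hand side is $1/(s_\X-1)$.

For the three families of rank two, $\fp$ is the space of $2\times d$ matrices over $\F$. After scaling, one of the orbits consists of the matrices $z_1z_2^*$, where $z_1\in\F^2$ and $z_2\in\F^d$ are unit vectors. Let $\mathcal Q$ be the set of matrices whose real coordinates are bounded by $1$ in the first row and by $\varepsilon$ in the second. Then $|\mathcal Q|\asymp\varepsilon^{ad}$. Also $\nu_\lambda(\mathcal Q)\gtrsim\varepsilon^a$, since it is enough that the second entry of $z_1$ have modulus at most $\varepsilon$. Hence $1/p'+1/q\le1/d=1/(s_\X-1)$.

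If $\sigma=q=2$, we write $m$ as a product of two multipliers of modulus $|m|^{1/2}$. This yields $\|T_m\|_{p\to p'}\lesssim\|m\|_{\M_1^{r/2}}$, and the previous case gives $2/p'\le1/(s_\X-1)$.

(iii) Take $\zeta(\xi)=\zeta_0((|\xi|-1)/\varepsilon)$, where $\zeta_0\ge0$ is an even bump function equal to $1$ near $0$. Then $\|\zeta\|_{L^\sigma}\asymp\varepsilon^{1/\sigma}$. The set $\{\zeta=1\}$ contains a parallelepiped $\mathcal Q$ of volume $\asymp\varepsilon^{(n+1)/2}$. By \eqref{eq_flat}, $|\mathcal Q|\lesssim\varepsilon^{1/\sigma}|\mathcal Q|^{1-1/r}$, so $1/\sigma\le(n+1)/(2r)$.

Next, taking $\widehat{F_1}$ or $\widehat{F_2}$ equal to $1$ on $\{|\xi|\le2\}$, we find that $\|\widehat\zeta\|_t\lesssim\varepsilon^{1/\sigma}$ for $t=q$ and $t=p'$. For $|Y|\asymp1/\varepsilon$, the asymptotics of Bessel functions give
\[
\widehat\zeta(Y)=C\varepsilon|Y|^{-\frac{n-1}2}\Big(\widehat{\zeta_0}(\varepsilon|Y|)\cos\big(|Y|-\tfrac{(n-1)\pi}4\big)+O(\varepsilon)\Big).
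\]
Hence $\|\widehat\zeta\|_t\gtrsim\varepsilon^{(n+1)/2-n/t}$, and so $1/\sigma\le1/2+n\delta$.
\end{proof}

\section*{Final remarks}
Two questions are left open by the results above.
\begin{enumerate}
\item On a general space of higher rank, we do not know the best upper bound on $1/p'+1/q$ in Theorems \ref{thm_char}(i) and \ref{thm_rest}. Theorem \ref{thm_sharp}(ii) shows that $1/(s_\X-1)$ cannot be increased for all spaces, even in rank two. For $\mathrm{SL}(d,\R)$ with $d\ge3$, our bound is $1/(2d-1)$, while \eqref{eq_knapp} with $d_0=d-1$ shows only that it cannot exceed $1/(d+1)$.
\item Outside the range of Theorem \ref{thm_char}, we have determined the infimum of the exponents $\sigma$ in \eqref{eq_main} only in rank one. It would be interesting to express it through the root system in general.
\end{enumerate}

\end{document}
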